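\documentclass[10pt]{amsart}
\allowdisplaybreaks
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcounter{dummy} \numberwithin{dummy}{section}
\newtheorem{theorem}[dummy]{Theorem}
\newtheorem{corollary}[dummy]{Corollary}
\newtheorem{lemma}[dummy]{Lemma}
\newtheorem{proposition}[dummy]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[dummy]{Remark}

\newcommand{\calC}{\mathcal C}
\newcommand{\calR}{\mathcal R}
\newcommand{\calL}{\mathcal L}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\II}{\mathit{I\!I}}
\newcommand{\rnabla}{\mathring{\nabla}}
\newcommand{\hptr}{/\!\hat{/}}
\newcommand{\ve}{\varepsilon}
\numberwithin{equation}{section}

\title[Infinite lifetime by scalar methods]{Infinite lifetime and a derivative formula for sub-Riemannian diffusions by scalar methods}
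\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\Delta_H$ be a sub-Laplacian with a complete taming metric $g$ and heat semigroup $P_t$. Under three geometric conditions, Grong and Thalmaier proved that $\Delta_H$ and $\Delta_g$ commute spectrally, that the diffusion of $\frac12\Delta_H$ has infinite lifetime, and that $dP_tf$ has a stochastic representation. We give a short proof which uses no semigroup on one-forms. Commutation comes from the wave equation of $g$, and the other two statements from a maximum principle for functions. We also show that the first statement needs no curvature bound, and that the last two hold without the condition that ensures commutation.
\end{abstract}

\maketitle

\section{Introduction}
On a complete Riemannian manifold with Ricci curvature bounded below, Brownian motion does not explode \cite{Yau78}. Following Bakry \cite{Bak86}, one can see this by bounding $dP_tf$ in terms of $df$, where $P_t$ is the heat semigroup, and then letting $f$ run through a sequence of cutoff functions. Bochner's formula gives such a bound once $dP_tf$ is known to be square integrable. In the Riemannian case this is automatic, since the heat flow decreases the Dirichlet energy.

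Now let $H$ be a bracket-generating subbundle on a complete Riemannian manifold $(M,g)$, with orthogonal complement $V$ and sub-Laplacian $\Delta_H$. The energy of $\Delta_H$ controls only the horizontal part of $dP_tf$, whereas the Bochner formula involves all of it. Baudoin, Kim and Wang \cite{BKW16} obtained infinite lifetime when $V$ is tangent to a totally geodesic Riemannian foliation of Yang-Mills type. Grong and Thalmaier \cite{GT19} removed the Yang-Mills condition and allowed $V$ to be non-integrable. Their result is Theorem~\ref{th:main} below. To prove it, they study the anti-symmetric part of a Ricci operator and deduce spectral commutation of $\Delta_H$ and $\Delta_g$ by comparing domains. They then establish essential self-adjointness of an operator on one-forms, perturb it to a non-symmetric generator, prove a Feynman-Kac formula by exhaustion, and identify $dP_tf$ with the resulting semigroup.

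More recently, Baudoin \cite{Bau25} proved stochastic completeness and Lipschitz bounds by Laplacian comparison and coupling, for Riemannian foliations with minimal leaves. Baudoin and Yang \cite{BaYa26} obtained stochastic completeness and gradient estimates for general foliations from curvature-dimension inequalities. Both papers take $V$ to be integrable, so neither contains Theorem~\ref{th:main}.

We prove that theorem in full, working with operators on $L^2$-functions only. First, the first Bianchi identity for the Bott connection gives the commutator of $\Delta_H$ and $\Delta_g$. If it vanishes, then $\Delta_H$ commutes with the wave propagator of $g$, because the latter preserves $C_c^\infty(M)$. This is spectral commutation, and it puts $dP_tf$ in $L^2$. Second, a maximum principle for the function $(1+e^{-Kt}|dP_tf|^2)^{1/2}$, where $-K$ is the curvature bound, turns the $L^2$-bound into a uniform one. Infinite lifetime then follows by Bakry's argument, and the representation of $dP_tf$ is the statement that a bounded local martingale is a martingale.

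The individual tools are not new. The Weitzenb\"ock formula for adjoint connections is due to Elworthy, Le~Jan and Li \cite{EJL99}. The criterion for commutation, and its use to show that $dP_tf\in L^2$, are from \cite{GT19}; for Riemannian submersions commutation goes back to \cite{BBB82}. Using the invariance of $C_c^\infty(M)$ under a wave equation is Chernoff's idea \cite{Che73}, applied to commuting operators by \O rsted \cite{Ors76}. Maximum principles in $L^2$ are classical \cite{Gaf59,Dod83}, and Baudoin and Garofalo \cite[Section~7]{BaGa09} derived stochastic completeness from an energy estimate in a more special sub-Riemannian setting. Our contribution is to combine these tools so that all analysis on one-forms can be dropped.

Section~\ref{sec:prelim} fixes notation and states the standard analytic facts that we use. The theorem is stated and proved in Section~\ref{sec:main}, and no result of \cite{GT19} is assumed. Appendix~\ref{sec:app}, which is not needed for this proof, shows that one of the hypotheses is superfluous for infinite lifetime and for the derivative formula.

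\section{Sub-Laplacians and adapted connections} \label{sec:prelim}
\subsection{Sub-Riemannian structures and taming metrics}
Throughout, $(M,g)$ is a connected complete Riemannian manifold and $H\subseteq TM$ is a bracket-generating subbundle of rank $n$. Thus $g$ tames the sub-Riemannian metric $g_H=g|H$. We put $V=H^\perp$ and write $\pr_H$, $\pr_V$ for the orthogonal projections. Inner products, the map $\sharp\colon T^*M\to TM$, the divergence and the codifferential $\delta$ are those of $g$. Integrals and the norms $\|\cdot\|_p$ refer to its volume density. We set
$$\nabla^Hf=\pr_H\sharp df,\qquad \nabla^Vf=\pr_V\sharp df,\qquad \Delta_H=\dv\nabla^H,\qquad \Delta_V=\dv\nabla^V,$$
so that $\Delta_g=\Delta_H+\Delta_V$. The letters $A,B$ stand for sections of $H$, the letters $Z,W$ for sections of $V$, and $Y,Y'$ for arbitrary vector fields. Sums over $i$ run over a local orthonormal basis $A_1,\dots,A_n$ of $H$.

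The \emph{curvature} and \emph{cocurvature} of $H$ are
$$\calR(Y,Y')=\pr_V[\pr_HY,\pr_HY'],\qquad \bar\calR(Y,Y')=\pr_H[\pr_VY,\pr_VY'].$$
As in \cite{GT19}, we write $\II=0$ for the condition
\begin{equation}\label{II}
(\calL_Zg)(A,A)=0,\qquad (\calL_Ag)(Z,Z)=0,\qquad A\in\Gamma(H),\ Z\in\Gamma(V).
\end{equation}

\subsection{The heat semigroup and the wave equation}
Let $X_t(x)$ be the diffusion with generator $\frac12\Delta_H$ started at $x$, let $\tau(x)$ be its explosion time, and put $P_tf(x)=\mathbb E[1_{t<\tau(x)}f(X_t(x))]$. We use three standard facts. None of them involves curvature or condition \eqref{II}.
\begin{enumerate}[\rm (F1)]
\item \emph{Completeness} \cite{Str83,Str86}. There are $\chi_k\in C_c^\infty(M)$ with $0\le\chi_k\le1$ and $\|d\chi_k\|_\infty\to0$, such that on any compact set $\chi_k=1$ for large $k$. The operators $\Delta_g$ and $\Delta_H$ are essentially self-adjoint on $C_c^\infty(M)$, and we keep the same symbols for their closures. If $u\in\Dom((-\Delta_g)^{1/2})$, then $\|du\|_2=\|(-\Delta_g)^{1/2}u\|_2$.
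\item \emph{Hypoellipticity} \cite{Hor67}. For bounded Borel $f$, the function $P_tf(x)$ is a smooth solution of $2\partial_tu=\Delta_Hu$ on $(0,\infty)\times M$. For $f\in C_c^\infty(M)$, it equals $e^{t\Delta_H/2}f$ and is smooth on $[0,\infty)\times M$. (The $L^2$-generator of $P_t$ is a self-adjoint extension of $\frac12\Delta_H|C_c^\infty(M)$, and the subelliptic estimates embed $\bigcap_j\Dom(\Delta_H^j)$ continuously in $C^\infty(M)$.)
\item \emph{Finite propagation speed} \cite{Che73,CGT82}. Let $C_s=\cos(s\sqrt{-\Delta_g})$ and $\phi\in C_c^\infty(M)$. Then $C_s\phi$ is a smooth solution of $\partial_s^2u=\Delta_gu$ on $\mathbb R\times M$ with Cauchy data $(\phi,0)$. At time $s$ it is supported in the compact set of points within distance $|s|$ of the support of $\phi$.
\end{enumerate}

\subsection{Three metric connections}
Let $D$ be an affine connection with torsion $T^D$ and curvature $R^D(Y,Y')=[D_Y,D_{Y'}]-D_{[Y,Y']}$. Its \emph{adjoint} is
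$$\hat D_YY'=D_YY'-T^D(Y,Y')=D_{Y'}Y+[Y,Y'].$$
Its \emph{rough sub-Laplacian} and its \emph{Ricci operator} on one-forms are
$$L(D)=\sum_i\big(D_{A_i}D_{A_i}-D_{D_{A_i}A_i}\big),\qquad (\Ric(D)\alpha)(Y)=\sum_i\big(R^D(A_i,Y)\alpha\big)(A_i).$$

Let $\nabla^g$ be the Levi-Civita connection, and let $\zeta(v_1,v_2,v_3)$ be the three-form given by the cyclic sum of $\langle(\calR+\bar\calR)(v_1,v_2),v_3\rangle$. The theorem is formulated with the mutually adjoint connections
\begin{equation}\label{nabla}
\nabla_YY'=\nabla^g_YY'-\tfrac12\sharp\,\zeta(Y,Y',\cdot),\qquad \hat\nabla_YY'=\nabla^g_YY'+\tfrac12\sharp\,\zeta(Y,Y',\cdot).
\end{equation}
In the proof we also use the \emph{Bott connection}, defined by
\begin{align*}
\rnabla_AB&=\pr_H\nabla^g_AB, & \rnabla_ZA&=\pr_H[Z,A],\\
\rnabla_ZW&=\pr_V\nabla^g_ZW, & \rnabla_AZ&=\pr_V[A,Z].
\end{align*}
It preserves $H$ and $V$, and its torsion is $\mathring T=-\calR-\bar\calR$.

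\begin{lemma}\label{lemma:conn}
Assume that $\II=0$, and let $D$ be one of $\nabla$, $\hat\nabla$, $\rnabla$.
\begin{enumerate}[\rm (a)]
\item We have $Dg=0$. Furthermore, $\nabla$ preserves $H$ and $V$.
\item On functions, $L(D)=\Delta_H$. For one-forms $\alpha$ and $\beta$,
\begin{equation}\label{Green}
\dv\Big(\sum_i\langle D_{A_i}\alpha,\beta\rangle A_i\Big)=\langle L(D)\alpha,\beta\rangle+\sum_i\langle D_{A_i}\alpha,D_{A_i}\beta\rangle.
\end{equation}
In particular, $L(D)$ is symmetric on compactly supported one-forms.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The connections \eqref{nabla} preserve $g$ because $\zeta$ is alternating. The only components of $\rnabla g$ that do not vanish by definition are $(\rnabla_Zg)(A,B)=(\calL_Zg)(A,B)$ and $(\rnabla_Ag)(Z,W)=(\calL_Ag)(Z,W)$, and they vanish by \eqref{II}. Since $(\calL_Zg)(A,B)=-\langle\nabla^g_AB+\nabla^g_BA,Z\rangle$, and likewise with $H$ and $V$ exchanged, \eqref{II} also gives
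\begin{equation}\label{second}
\pr_V\nabla^g_AB=\tfrac12\calR(A,B),\qquad \pr_H\nabla^g_ZW=\tfrac12\bar\calR(Z,W).
\end{equation}
Hence $\nabla_AB\in\Gamma(H)$ and $\nabla_ZW\in\Gamma(V)$. As $\nabla g=0$, both $\nabla_A$ and $\nabla_Z$ preserve the splitting.

(b) By \eqref{second}, the field $A_0=-\sum_i\nabla^g_{A_i}A_i$ is horizontal and $D_{A_i}A_i=\nabla^g_{A_i}A_i$. Thus
\begin{equation}\label{local}
L(D)=\sum_iD_{A_i}D_{A_i}+D_{A_0}.
\end{equation}
Also by \eqref{second}, $\langle\nabla^g_ZA_i,Z\rangle=0$. Therefore $\dv A_i=\sum_j\langle\nabla^g_{A_j}A_i,A_j\rangle=\langle A_0,A_i\rangle$, that is, $A_0=\sum_i(\dv A_i)A_i$. Both claims now follow from the Leibniz rule.
\end{proof}

\section{Spectral commutation and infinite lifetime} \label{sec:main}
\subsection{The Weitzenb\"ock identity}
The next identity comes from \cite[Chapter~2.4]{EJL99}. For completeness we include its short proof, following \cite[Section~3.1]{GT19}.

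\begin{lemma}\label{lemma:Weitz}
Assume that $\II=0$ and let $D$ be $\nabla$ or $\rnabla$. Then for $f\in C^\infty(M)$,
$$d\Delta_Hf=\big(L(\hat D)-\Ric(D)\big)df.$$
\end{lemma}

\begin{proof}
By the definition of the adjoint, $(D_Ydf)(Y')=(\hat D_{Y'}df)(Y)$. Fix $x\in M$. Since $D$ preserves $H$ and $g$, we can choose the basis with $DA_i=0$ at $x$. Then $\hat D_{A_i}A_i=0$ and $[Y,A_i]=-\hat D_{A_i}Y$ at $x$. Differentiating $\Delta_Hf=\sum_i(D_{A_i}df)(A_i)$, we obtain at $x$
\begin{align*}
Y\Delta_Hf&=\sum_i\big(R^D(Y,A_i)df+D_{A_i}D_Ydf+D_{[Y,A_i]}df\big)(A_i)\\
&=-(\Ric(D)df)(Y)+\sum_i\Big(A_i\big((\hat D_{A_i}df)(Y)\big)-(\hat D_{A_i}df)(\hat D_{A_i}Y)\Big).
\end{align*}
The last sum is $(L(\hat D)df)(Y)$.
\end{proof}

\subsection{Lifetime and the derivative formula}
Write $\Ric=\Ric(\nabla)$ and $\hat L=L(\hat\nabla)$, and define the two-form
$$\calC(v,w)=\tr\bar\calR(v,\calR(w,\cdot))-\tr\bar\calR(w,\calR(v,\cdot)).$$
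Consider the following conditions.
\begin{enumerate}[\rm (A)]
\item $\II=0$.
\item $\delta\calC=0$.
\item There is $K\ge0$ such that $\langle\Ric\alpha,\alpha\rangle\ge-K|\alpha|^2$ for all $\alpha\in T^*M$.
\end{enumerate}
Under (A), the generator of $X_t(x)$ equals $\frac12L(\nabla)$ by Lemma~\ref{lemma:conn}. Let $\hptr_t$ be $\hat\nabla$-parallel transport along $X_t(x)$, and let $\hat Q_t\in\End T^*_xM$ solve
$$\frac{d}{dt}\hat Q_t=-\frac12\hat Q_t\Ric_{\hptr_t},\qquad\hat Q_0=\id,\qquad\text{where }\Ric_{\hptr_t}=\hptr_t^{-1}\Ric(X_t(x))\,\hptr_t.$$

\begin{theorem}[Grong and Thalmaier {\cite[Section~3.3]{GT19}}]\label{th:main}
Suppose that {\rm (A)}, {\rm (B)} and {\rm (C)} are satisfied.
\begin{enumerate}[\rm (a)]
\item The spectral projections of $\Delta_g$ commute with those of $\Delta_H$.
\item For every $x\in M$, we have $\tau(x)=\infty$ almost surely.
\item If $f$ is smooth and bounded with $\|df\|_\infty<\infty$, then for all $x\in M$ and $t\ge0$,
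\begin{equation}\label{formula}
dP_tf(x)=\mathbb E\big[\hat Q_t\hptr_t^{-1}df(X_t(x))\big].
\end{equation}
Moreover, $\|dP_tf\|_\infty\le e^{Kt/2}\|df\|_\infty$. In particular, for every $t_1\ge0$,
$$\sup_{t\in[0,t_1]}\|dP_tf\|_\infty\le e^{Kt_1}\|df\|_\infty.$$
\end{enumerate}
\end{theorem}

The proof rests on two propositions. The first does not use (C), and the second does not use (B).

\subsection{The commutator of the two Laplacians}

\begin{proposition}\label{prop:commute}
Assume {\rm (A)}.
\begin{enumerate}[\rm (a)]
\item For $f\in C^\infty(M)$, we have $\Delta_H\Delta_gf-\Delta_g\Delta_Hf=\langle\delta\calC,df\rangle$.
\item If {\rm (B)} holds, then $\Delta_g$ and $\Delta_H$ commute spectrally, and $\|dP_tf\|_2\le\|df\|_2$ for $f\in C_c^\infty(M)$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We compute the vertical part of Lemma~\ref{lemma:Weitz} for $D=\rnabla$. Write $\mathring R$ for the curvature of $\rnabla$. The first Bianchi identity \cite[Theorem~III.5.3]{KN63} reads
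$$\circlearrowright\mathring R(A_i,Z)B=\ \circlearrowright\big(\mathring T(\mathring T(A_i,Z),B)+(\rnabla_{A_i}\mathring T)(Z,B)\big),$$
where $\circlearrowright$ is the cyclic sum over $A_i,Z,B$. Take the inner product with $A_i$. On the left, $\mathring R(Z,B)$ is skew-symmetric and $\mathring R(B,A_i)Z$ is vertical, so only the first term remains. On the right, $\mathring T$ and its covariant derivatives vanish on $H\times V$ and map $H\times H$ to $V$, so only $\mathring T(\mathring T(B,A_i),Z)$ contributes. Hence
$$\sum_i\langle\mathring R(A_i,Z)B,A_i\rangle=\sum_i\langle\bar\calR(\calR(B,A_i),Z),A_i\rangle=\calC(B,Z).$$
Since $\mathring R$ preserves $V$, this says that $(\Ric(\rnabla)df)(Z)=\calC(\nabla^Hf,Z)$.

Next, $\mathring T(A,Z)=0$ means that $\hat D_AZ=\rnabla_AZ\in\Gamma(V)$. On one-forms we thus have $\pr_V^*\hat D_A=\rnabla_A\pr_V^*$, and so $\pr_V^*L(\hat D)=L(\rnabla)\pr_V^*$. With $d_Vf=\pr_V^*df$, Lemma~\ref{lemma:Weitz} becomes
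$$Z\Delta_Hf=\big(L(\rnabla)d_Vf\big)(Z)-\calC(\nabla^Hf,Z).$$
Let $f,\phi\in C_c^\infty(M)$. Taking $Z=\nabla^V\phi$ and integrating, we get
$$\int\Delta_Hf\,\Delta_V\phi=-\int\langle L(\rnabla)d_Vf,d_V\phi\rangle+\int\calC(\nabla^Hf,\nabla^V\phi).$$
The first term on the right is symmetric in $f$ and $\phi$ by Lemma~\ref{lemma:conn}, and $\calC$ vanishes on $H\times H$ and on $V\times V$. Exchanging $f$ and $\phi$ and subtracting therefore gives
$$\int\phi\,(\Delta_V\Delta_H-\Delta_H\Delta_V)f=\int\langle\calC,df\wedge d\phi\rangle=-\int\langle\calC,d(\phi\,df)\rangle=-\int\phi\,\langle\delta\calC,df\rangle.$$
As $\Delta_g=\Delta_H+\Delta_V$ and the claim is local, this proves (a).

(b) Let $\phi\in C_c^\infty(M)$. By (a) and (F3), the function $z=\Delta_HC_s\phi-C_s\Delta_H\phi$ is a smooth solution of $\partial_s^2z=\Delta_gz$ with zero Cauchy data, compactly supported on bounded time intervals. Its energy $\int(|\partial_sz|^2+|dz|^2)$ is constant, so $z=0$. Thus the bounded operator $C_s$ commutes with $\Delta_H$ on the core $C_c^\infty(M)$, hence on $\Dom(\Delta_H)$. It follows that each spectral projection of $\Delta_H$ commutes with every $C_s$. It then commutes with
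$$e^{\Delta_g}=\frac1{\sqrt{4\pi}}\int_{\mathbb R}e^{-s^2/4}C_s\,ds,$$
and so with the spectral projections of $\Delta_g$. Finally, by (F1) and (F2),
\begin{equation*}
\|dP_tf\|_2=\|(-\Delta_g)^{1/2}P_tf\|_2=\|P_t(-\Delta_g)^{1/2}f\|_2\le\|df\|_2.\qedhere
\end{equation*}
\end{proof}

\subsection{From $L^2$-bounds to uniform bounds}

\begin{proposition}\label{prop:max}
Assume {\rm (A)} and {\rm (C)}. Let $f\in C_c^\infty(M)$, and suppose that $\|dP_tf\|_2$ is bounded on bounded time intervals. Then
\begin{equation}\label{Lip}
\|dP_tf\|_\infty\le e^{Kt/2}\|df\|_\infty,\qquad t\ge0.
\end{equation}
\end{proposition}

\begin{proof}
Put $\alpha_t=e^{-Kt/2}dP_tf$ and $v=(1+|\alpha|^2)^{1/2}$. Both are smooth on $[0,\infty)\times M$. Lemma~\ref{lemma:Weitz} gives $2\partial_t\alpha=(\hat L-\Ric-K)\alpha$. Using \eqref{Green} with $\beta=\alpha$, then (C), and then $A_iv=\langle\hat\nabla_{A_i}\alpha,\alpha\rangle/v$, we find
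$$\tfrac12(\Delta_H-2\partial_t)v^2=\langle(\Ric+K)\alpha,\alpha\rangle+\sum_i|\hat\nabla_{A_i}\alpha|^2\ge|\nabla^Hv|^2.$$
The left side equals $v(\Delta_H-2\partial_t)v+|\nabla^Hv|^2$. Hence $2\partial_tv\le\Delta_Hv$.

Let $c=\sup v_0=(1+\|df\|_\infty^2)^{1/2}$ and $w=\max(v-c,0)$. Then $w_0=0$ and $0\le w\le|\alpha|$. Moreover, $w$ is locally Lipschitz, with $\nabla^Hw=1_{v>c}\nabla^Hv$ almost everywhere. For the cutoff functions in (F1),
\begin{align*}
\frac d{dt}\int\chi_k^2w^2&\le\int\chi_k^2\,w\,\Delta_Hv=-\int\chi_k^2|\nabla^Hw|^2-2\int\chi_kw\,\langle\nabla^H\chi_k,\nabla^Hw\rangle\\
&\le\int w^2|\nabla^H\chi_k|^2\le\|d\chi_k\|_\infty^2\|\alpha_t\|_2^2.
\end{align*}
Integrate in time and let $k\to\infty$. This gives $w=0$, which is \eqref{Lip}.
\end{proof}

\subsection{Proof of Theorem~\ref{th:main}} \label{sec:proof}
Part (a) is contained in Proposition~\ref{prop:commute}. Together, Propositions~\ref{prop:commute} and~\ref{prop:max} show that \eqref{Lip} holds for all $f\in C_c^\infty(M)$. The rest of the proof uses only (A), (C) and this bound.

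For (b), note that $P_t\chi_k\to P_t1$ pointwise by dominated convergence. By \eqref{Lip}, the Lipschitz constants of $P_t\chi_k$ tend to zero. Hence the convergence is locally uniform, and $P_t1$ is constant on $M$. Since $P_t1$ solves the heat equation, it is also constant in $t>0$. But $P_t1(x)=\mathbb P(\tau(x)>t)\to1$ as $t\downarrow0$. So $P_t1=1$, which proves (b).

For (c), fix $x$ and write $X_s=X_s(x)$. The transport $\hptr_s$ is an isometry, since $\hat\nabla g=0$. By (C), for $\beta\in T_x^*M$,
$$\frac d{ds}|\hat Q_s^*\beta|^2=-\langle\Ric_{\hptr_s}\hat Q_s^*\beta,\hat Q_s^*\beta\rangle\le K|\hat Q_s^*\beta|^2.$$
Thus $|\hat Q_s|\le e^{Ks/2}$ in operator norm. Suppose first that $f\in C_c^\infty(M)$, and let
$$N_s=\hat Q_s\hptr_s^{-1}dP_{t-s}f(X_s),\qquad 0\le s\le t.$$
Locally, $X_s$ solves a Stratonovich equation with noise fields $A_1,\dots,A_n$ and drift $\frac12A_0$. By It\^o's formula and \eqref{local}, the drift of $N_s$ is therefore
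$$\hat Q_s\hptr_s^{-1}\big(\partial_s+\tfrac12(\hat L-\Ric)\big)dP_{t-s}f(X_s)\,ds,$$
which vanishes by Lemma~\ref{lemma:Weitz}. By \eqref{Lip}, the local martingale $N_s$ is bounded by $e^{Kt/2}\|df\|_\infty$. Hence $N_0=\mathbb E[N_t]$, which is \eqref{formula}.

Now let $f$ be as in (c), and let $\omega(x)$ denote the right side of \eqref{formula}. Applying the previous case to $\chi_kf$, we get
$$|dP_t(\chi_kf)-\omega|\le e^{Kt/2}\big((1-P_t\chi_k)\|df\|_\infty+\|f\|_\infty\|d\chi_k\|_\infty\big).$$
The right side tends to zero locally uniformly, and $P_t(\chi_kf)\to P_tf$ pointwise. It follows that $dP_tf=\omega$. Finally, $|\omega|\le e^{Kt/2}\|df\|_\infty$, and the remaining estimate follows since $K\ge0$. \qed

\begin{remark}
\begin{enumerate}[\rm (i)]
\item By Proposition~\ref{prop:commute}, under (A) alone, statement (a) of the theorem is equivalent to (B). No curvature bound is involved.
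\item The operator $\Ric$ entered the estimates only through its quadratic form. The perturbation argument of \cite[Appendix~A]{GT19} requires in addition that its anti-symmetric part be bounded. We never need to know this.
\end{enumerate}
\end{remark}

\appendix
\section{An $L^2$-bound without commutation} \label{sec:app}
In the proof of parts (b) and (c), condition (B) served only to bound $\|dP_tf\|_2$. Such a bound also follows from (C). The argument uses the Yosida approximation as in the perturbation theory of Kato and Okazawa, see \cite{Oka80}. Inequality \eqref{accretive} below appears in essentially this form in \cite[Section~3.5]{GT19}.

\begin{proposition}\label{prop:L2}
Assume {\rm (A)} and {\rm (C)}. Then $\|dP_tf\|_2\le e^{Kt/2}\|df\|_2$ for every $f\in C_c^\infty(M)$.
\end{proposition}

\begin{proof}
Write $S=-\Delta_H$ and $G=-\Delta_g$, and let $(\cdot,\cdot)$ be the $L^2$-inner product. For $h\in C_c^\infty(M)$, Lemma~\ref{lemma:Weitz} and \eqref{Green} give
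$$(Sh,Gh)=-\int\langle d\Delta_Hh,dh\rangle=\int\Big(\sum_i|\hat\nabla_{A_i}dh|^2+\langle\Ric dh,dh\rangle\Big).$$
Since $\Delta_Hh=\sum_i(\hat\nabla_{A_i}dh)(A_i)$, we conclude that
\begin{equation}\label{accretive}
(Sh,Gh)\ge\tfrac1n\|Sh\|_2^2-K(h,Gh).
\end{equation}
In particular, $\|Sh\|_2\le c\,(\|Gh\|_2+\|h\|_2)$ for a constant $c=c(n,K)$. As $C_c^\infty(M)$ is a core for $G$, we have $\Dom(G)\subseteq\Dom(S)$, and \eqref{accretive} holds on $\Dom(G)$.

For $\ve>0$, consider the bounded self-adjoint operator $G_\ve=G(1+\ve G)^{-1}$. Given $u\in\Dom(S)$, put $h=(1+\ve G)^{-1}u$. Then $u=h+\ve Gh$, so $G_\ve u=Gh$ lies in $\Dom(S)$. Since $S\ge0$,
$$(Su,G_\ve u)=(Sh,Gh)+\ve(SGh,Gh)\ge-K(h,Gh)\ge-K(u,G_\ve u).$$
For $u_t=P_tf$ this gives $\frac d{dt}(u_t,G_\ve u_t)=-(Su_t,G_\ve u_t)\le K(u_t,G_\ve u_t)$. Hence
$$(u_t,G_\ve u_t)\le e^{Kt}(f,G_\ve f)\le e^{Kt}\|df\|_2^2.$$
Let $\ve\downarrow0$. By the spectral theorem and monotone convergence, $u_t\in\Dom(G^{1/2})$ and $\|G^{1/2}u_t\|_2^2\le e^{Kt}\|df\|_2^2$. The claim follows from (F1).
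\end{proof}

Using Proposition~\ref{prop:L2} in place of Proposition~\ref{prop:commute} in Section~\ref{sec:proof}, we obtain the following.

\begin{corollary}
Statements {\rm (b)} and {\rm (c)} of Theorem~\ref{th:main} hold under {\rm (A)} and {\rm (C)} alone.
\end{corollary}

\end{document}
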